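\documentclass[pra,aps,onecolumn]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Op}{\operatorname{Op}}
\begin{document}

\title{Complete one-body relaxation and information entropy of a Tonks-Girardeau gas quenched to an anharmonic trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quench of $N$ impenetrable bosons from a harmonic trap to a quartic or sextic trap is solved for $N\to\infty$, uniformly for times up to $N^{1/2-\epsilon}$. The bosonic one-body density matrix is proved to approach an explicit operator in trace norm per particle. This operator becomes stationary at long times, so every bounded one-body observable relaxes and the Bose-Fermi oscillation is lost. The information entropy is $\ln N+s_t+o(1)$, with $s_t$ given by a phase-space integral. It keeps a universal value until the Fermi contour folds, and its final value can be arbitrarily large.\\

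Key words: Tonks-Girardeau Gas; Anharmonic Trap; Relaxation; Natural Occupations; Information Entropy
\end{abstract}

\maketitle

\section{Introduction}

Strongly repulsive bosons in one dimension are among the few interacting systems whose motion far from equilibrium can be both measured and calculated. In the Tonks-Girardeau (TG) limit they have the density of free fermions~\cite{gir}, but a very different one-body density matrix~\cite{len}. After a change of frequency in a harmonic trap, their momentum distribution alternates between a bosonic and a fermionic shape~\cite{min,wil}. Debnath, Chakrabarti and Lekala~\cite{deb} simulated the quench of four bosons to quartic and sextic traps. They found that this Bose-Fermi oscillation disappears while a breathing motion survives. They also found that the entropy of the natural occupations oscillates near $\ln N$, a value they related to random matrix theory.

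Several parts of the large-$N$ problem are understood. The fermionic Wigner function follows the classical flow, and in a generic trap it dephases to a generalized Gibbs ensemble (GGE)~\cite{bas,kul,dea}. Bosonic momentum distributions have been computed from such fillings, after release on a ring~\cite{col} and by a local approximation in a trap~\cite{cau}. The closest analytical work is that of Scopa {\it et al.}~\cite{sco}, who used an effective field theory to obtain the bosonic density matrix after a general trap quench, at fixed time and at separations much larger than the particle spacing. Two stronger properties have been observed numerically. Wright {\it et al.}~\cite{wri} found that the whole one-body matrix of lattice hard-core bosons relaxes in trace norm. Santachiara {\it et al.}~\cite{san} fitted the ground-state entropy on a ring to $\ln N$ plus a constant.

These two properties do not follow from local relaxation. The fermions also relax locally, yet their one-body matrix stays a projection and its entropy never changes. To treat the bosons one has to control coherence at all distances.

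This work addresses three questions. 1) What is the full bosonic one-body matrix after an anharmonic quench? 2) What replaces the Bose-Fermi oscillation? 3) What determines the entropy?

The answers, proved below for $N\to\infty$, are these. a) In trace norm, the one-body matrix is determined by Lenard's formula applied to the classically transported Fermi sea, on a time interval that grows as a power of $N$. b) The whole matrix relaxes. This establishes, for the continuum trap quench, the phenomenon seen in Ref.~\cite{wri}. The final momentum distribution is neither the Fermi distribution nor the initial one. c) The entropy is determined up to $o(1)$. The value $\ln N$ is only its leading term, and the next term depends on the quench.

\section{Model Hamiltonian and set up}

In oscillator units the Hamiltonian is
\begin{equation}
H=\sum_{i=1}^N\Big[-\frac12\frac{\partial^2}{\partial X_i^2}+\frac12X_i^2+\alpha X_i^4+\beta X_i^6\Big]+\lambda\sum_{i<j}\delta(X_i-X_j),\qquad \lambda=\infty .
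\end{equation}
The gas starts in the TG ground state of the trap $\omega_0^2X^2/2$, with any fixed $\omega_0>0$. The cloud has size $\sqrt N$, so we keep the anharmonicity across it fixed by setting $\alpha=\bar\alpha/N$ and $\beta=\bar\beta/N^2$. We use the macroscopic coordinate $x=X/\sqrt N$, the microscopic coordinate $u=Nx$, and the momentum $p=-i\partial_u$. Time is not rescaled. The effective Planck constant is then $1/N$, and the one-particle energy is
\begin{equation}
h(x,p)=\tfrac12p^2+U(x),\qquad U(x)=\tfrac12x^2+\bar\alpha x^4+\bar\beta x^6 .
\end{equation}
We assume an anharmonic single well: $(\bar\alpha,\bar\beta)\neq(0,0)$, and $xU'(x)>0$ for $x\ne0$. This covers both families of Ref.~\cite{deb}: the quartic trap $\bar\alpha>0$, $\bar\beta=0$, and the sextic trap $\bar\alpha<0$, $\bar\beta=4\bar\alpha^2/5$.

The bosonic state $\Psi$ is a Slater determinant of freely evolving orbitals multiplied by $\prod_{i<j}{\rm sgn}(u_i-u_j)$~\cite{gir}. Let $K$ be the projection on these orbitals and let $\gamma$ be the bosonic one-body matrix, with $\Tr\gamma=N$. Kernels are written in the variable $u$, and $\rho(u)=K(u,u)=\gamma(u,u)$. We study $\gamma$, its momentum distribution $n^{(N)}(p,t)$ normalized to one, and the information entropy
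\begin{equation}
S(t)=-\Tr\frac{\gamma}{N}\ln\frac{\gamma}{N}.
\end{equation}
The trace and Hilbert-Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$. Phase-space norms refer to $d\mu=dx\,dp/2\pi$. Positive constants $C,c$ may change from line to line. They depend only on $U$, $\omega_0$ and the exponent $\epsilon$ introduced below.

Lenard's formula~\cite{len} states that $\gamma={\cal L}[K]$, where
\begin{equation}
{\cal L}[K](u,u')=\sum_{m\ge0}\frac{(-2)^m}{m!}\int_{I^m}K\binom{u,z_1,\dots,z_m}{u',z_1,\dots,z_m}d^mz .
\label{lenard}
\end{equation}
Here $I$ is the interval between $u$ and $u'$, and the integrand is the determinant of $K$ with the indicated rows and columns. We use the same definition for any continuous kernel with $0\le K\le1$ as an operator. Write $K(u,u')=\langle\xi_u,\xi_{u'}\rangle$ and $Q=\int_I|\xi_z\rangle\langle\xi_z|\,dz$, so that $0\le Q\le1$. Summing the Fredholm series gives (see also Ref.~\cite{pez})
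\begin{equation}
{\cal L}[K](u,u')=\det(1-2Q)\,\langle\xi_u,(1-2Q)^{-1}\xi_{u'}\rangle ,
\label{adj}
\end{equation}
understood by continuity if $1-2Q$ is singular. Each eigenvalue $q$ of $Q$ obeys $|1-2q|\le e^{-2q(1-q)}$, and the inverse removes one such factor. Hence
\begin{equation}
|{\cal L}[K](u,u')|^2\le\rho(u)\rho(u')\,e^{1-4\Var(I)},\qquad \Var(I)=\Tr(Q-Q^2).
\label{string}
\end{equation}
For a projection $K$, the number variance is $\Var(I)=\|1_{I^c}K1_I\|_2^2$.

The bosons and the fermions have equal kinetic energies, and $U\ge cx^2$. Energy conservation and the Lieb-Thirring inequality $\int\rho^3\le C\Tr p^2K$~\cite{lt} therefore give, at all times,
\begin{equation}
\Tr(p^2+x^2)\gamma\le CN,\qquad \int\rho^2du+\int\rho^3du\le CN .
\label{energy}
\end{equation}
For $m\ge1$, the spectral projection $\Pi_m=1(p^2+x^2\le m)$ has rank at most $mN$, and $\Tr(1-\Pi_m)\gamma\le CN/m$. For $A\ge0$ and any projection $\Pi$, the Cauchy-Schwarz inequality gives
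\begin{equation}
\|A-\Pi A\Pi\|_1\le2\,[\Tr A\;\Tr(1-\Pi)A]^{1/2}.
\label{gentle}
\end{equation}

We next define the classical quantities. Let $\Phi_t$ be the flow of $h$. Let $\nu_0$ be the indicator of the ellipse $D=\{p^2+\omega_0^2x^2\le2\omega_0\}$, for which $\mu(D)=1$, and put $\nu_t=\nu_0\circ\Phi_{-t}$. These functions have a common compact support. If $x(y)$ is the increasing analytic solution of $U(x)=y^2/2$, the period at energy $E$ is
\begin{equation}
T(E)=\int_0^{2\pi}x'(\sqrt{2E}\sin\vartheta)\,d\vartheta .
\end{equation}
It is positive and analytic for $E\ge0$. It tends to zero as $E\to\infty$, so it is not constant. Thus
\begin{equation}
\Phi_t(z)=\Theta_{t/T(h(z))}(z),
\label{angle}
\end{equation}
where $\Theta_\theta(z)=\Phi_{\theta T(h(z))}(z)$ is analytic in $(\theta,z)$ and has period one in $\theta$. The orbit average $\nu_\infty=\int_0^1\nu_0\circ\Theta_\theta\,d\theta$ depends only on $E=h(x,p)$:
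\begin{equation}
\nu_\infty(E)=\frac{2}{T(E)}\int_{U<E}\frac{1\big(U(x)-\omega_0^2x^2/2\ge E-\omega_0\big)}{\sqrt{2(E-U(x))}}\,dx .
\label{gge}
\end{equation}
This is the GGE filling discussed in Ref.~\cite{dea}. For $t\in[0,\infty]$ define
\begin{equation}
k_t(x,r)=\int\nu_t(x,p)\,e^{ipr}\frac{dp}{2\pi},
\end{equation}
and let $g_t(x,u-u')$ be the series (\ref{lenard}) for the kernel $k_t(x,u-u')$ at fixed $x$.

Finally, let $|z\rangle$, $z=(x,p)$, be the coherent states of the initial oscillator, and set
\begin{equation}
\Gamma[w]=N\int w(z)\,|z\rangle\langle z|\,d\mu(z).
\end{equation}
The Weyl symbol of $\Gamma[w]$ is $G*w$ and its Husimi function is $G*G*w$, where $G$ is a normalized Gaussian of width of order $N^{-1/2}$. Since $\Gamma[1]=1$,
\begin{equation}
\|\Gamma[w]\|_1\le N\|w\|_{L^1},\qquad N\int|\langle z|A|z\rangle|\,d\mu\le\|A\|_1 .
\label{contr}
\end{equation}

\section{Results}

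\subsection{Quench to quartic and sextic traps}

\noindent{\bf Theorem.} {\it For each $t\in[0,\infty]$ there is a function $w_t\ge0$ with $\int w_t\,d\mu=1$ such that, for almost every $x$,
\begin{equation}
g_t(x,r)=\int w_t(x,p)\,e^{ipr}\frac{dp}{2\pi}.
\label{wdef}
\end{equation}
Put $n_t(p)=\int w_t\,dx/2\pi$ and $s_t=-\int w_t\ln w_t\,d\mu$. The last integral converges absolutely. Both $w_t\in L^1$ and $s_t$ are continuous in $t$ on $[0,\infty]$, including at $t=\infty$. For every $0<\epsilon<1/2$, as $N\to\infty$,
\begin{gather}
N^{-1}\|\gamma(t)-\Gamma[w_t]\|_1\to0,\label{main1}\\
\int|n^{(N)}(p,t)-n_t(p)|\,dp\to0,\label{main2}\\
S(t)-\ln N-s_t\to0,\label{main3}
\end{gather}
uniformly for $0\le t\le N^{1/2-\epsilon}$.}

\medskip
The theorem has four physical consequences.

a) If $t\to\infty$ with $t\le N^{1/2-\epsilon}$, then $N^{-1}\|\gamma(t)-\Gamma[w_\infty]\|_1\to0$ and $S(t)-\ln N\to s_\infty$. All expectations $N^{-1}\Tr A\gamma(t)$ with $\|A\|\le1$ become stationary together, even for nonlocal or $N$-dependent $A$. Both the Bose-Fermi oscillation and the breathing of the density die out.

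b) The distribution $n_\infty$ is bounded and real analytic. Its $L^1$ distance from the Fermi distributions $\int\nu_t\,dx/2\pi$ has a positive lower bound, uniformly in $t\in[0,\infty]$.

c) As long as every nonempty section of $\Phi_t(D)$ at fixed $x$ is an interval,
\begin{equation}
s_t=s_0=-\frac12\int w_{\rm L}(q)\ln w_{\rm L}(q)\,dq .
\label{plateau}
\end{equation}
Here $w_{\rm L}$ is the momentum occupation of the homogeneous TG ground state with Fermi momentum one. This plateau lasts for a positive time, and its height is the same for all traps.

d) For fixed $U$ and large $\omega_0$, one has $s_\infty\ge\frac18\ln\omega_0-C_U$, with $C_U$ independent of $\omega_0$.

\medskip
The proof occupies the next four subsections, and a)--d) are derived in the last one. Throughout the proof,
\begin{equation}
0\le t\le N^{1/2-\epsilon},\qquad \delta=\epsilon/6,\qquad L=N^\delta .
\end{equation}

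\subsection{Dynamics of the Fermi sea}

We first show that near most points $y$, the operator $K$ is close to the translation-invariant projection $P_y=\nu_t(y/N,p)$. The argument is an elementary form of long-time semiclassical propagation~\cite{bou}.

\medskip
\noindent{\bf Lemma 1.} {\it Let $e(y)=\|(K-P_y)1_{[y-3L,y+3L]}\|_2^2$. Then $\int e(y)\,dy\le CN/L^2$.}

\medskip
\noindent{\it Proof.} The Weyl operator $\Op f$ has kernel $F\big((u+u')/2N,u-u'\big)$, where $F(x,r)=\int fe^{ipr}dp/2\pi$. It satisfies $\|\Op f\|_2^2=N\|f\|_{L^2}^2$. Write $K=\Op W_t$.

At $t=0$ the Husimi function $G*W_0$ is the probability that a Poisson variable of mean $Nq$ is less than $N$, where $q=(p^2+\omega_0^2x^2)/2\omega_0$. On $D$ the variable $q$ is uniformly distributed in $[0,1]$. Chebyshev's inequality gives $1-G*W_0\le\min\{1,N^{-1}(1-q)^{-2}\}$ there, so $\int\nu_0\,(G*W_0)\,d\mu\ge1-CN^{-1/2}$. Also $\|G*\nu_0-\nu_0\|_{L^2}\le CN^{-1/4}$. Since $W_0$ and $\nu_0$ both have norm one,
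\begin{equation}
\|W_0-\nu_0\|_{L^2}^2=2-2\int W_0\nu_0\,d\mu\le CN^{-1/4}.
\end{equation}

Let $f_0$ be a compactly supported mollification of $\nu_0$ at scale $\sigma=N^{-\epsilon/2}=L^{-3}$, and put $f_t=f_0\circ\Phi_{-t}$. Then $\|f_t-\nu_t\|_{L^2}^2\le C\sigma$. By Eq.~(\ref{angle}), the $m$th derivatives of $\Phi_t$ are $O((1+|t|)^m)$ on compact sets. Those of $f_t$ are therefore $O(\Lambda^m)$, with $\Lambda=(1+t)/\sigma\le2N^{(1-\epsilon)/2}$.

The exact evolution preserves the $L^2$ norm and reads
\begin{equation}
\partial_tW=-p\,\partial_xW+U'\partial_pW-\frac{U'''}{24N^2}\partial_p^3W+\frac{U^{(5)}}{1920N^4}\partial_p^5W .
\end{equation}
The function $f_t$ solves this equation without its last two terms. Duhamel's formula gives
\begin{equation}
\|W_t-f_t\|_{L^2}\le\|W_0-f_0\|_{L^2}+Ct\,(N^{-2}\Lambda^3+N^{-4}\Lambda^5)\le C\sigma^{1/2}.
\end{equation}

Now split
\[
K-P_y=[K-\Op f_t]+[\Op f_t-f_t(y/N,p)]+[f_t(y/N,p)-P_y].
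\]
The first and third terms each contribute at most $CNL\sigma$ to $\int e$. In the second put $u'=y+z$ and $u=u'+r$. Its contribution is bounded by a constant times
\begin{equation}
\int dy\int_{|z|\le3L}\!dz\int dr\,\Big|F\Big(\frac{y+z+r/2}{N},r\Big)-F\Big(\frac yN,r\Big)\Big|^2
\le\frac{CL}{N}\Big(L^2\|\partial_xf_t\|_{L^2}^2+\|\partial_x\partial_pf_t\|_{L^2}^2\Big).
\end{equation}
The right side is at most $CL(L^2\Lambda^2+\Lambda^4)/N\le CNL\sigma$. Finally $NL\sigma=N/L^2$. \hfill$\square$

\medskip
\noindent{\bf Lemma 2.} {\it If $t_N\to t_*\in[0,\infty]$, then for every $x$, $k_{t_N}(x,r)\to k_{t_*}(x,r)$ locally uniformly in $r$.}

\medskip
\noindent{\it Proof.} It suffices to show that $\nu_{t_N}(x,\cdot)$ converges weakly. For finite $t_*$ it converges outside the set of $p$ with $\Phi_{-t_*}(x,p)\in\partial D$. This is the zero set of a nonzero analytic function, so it is null.

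For $t_*=\infty$, write $\nu_t(x,p)=\chi(-t/T(h(x,p)),p)$ with $\chi(\theta,p)=\nu_0(\Theta_\theta(x,p))$. The frequency $1/T(h(x,p))$ is analytic and nonconstant in $p$. By the Riemann-Lebesgue lemma, each nonconstant harmonic in $\theta$ therefore tends weakly to zero. Uniform approximation then gives convergence to the $\theta$ average for any continuous function of $(\theta,p)$. The discontinuities of $\chi$ again lie in an analytic null set. Thus $\chi$ lies between continuous functions with arbitrarily close integrals, and the same limit holds for $\chi$. \hfill$\square$

\subsection{Loss of long-range coherence}

The following estimate is the main step. It holds at finite $N$, and its constants do not depend on time. Divide the $u$ axis into blocks of integer length $R$, with any offset. Let ${\cal E}_RA=\sum_B1_BA1_B$ be the block-diagonal part of $A$.

\medskip
\noindent{\bf Proposition.} {\it For $4\le R\le L$,}
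\begin{equation}
\|\gamma-{\cal E}_R\gamma\|_1\le CNR^{-c}.
\label{local}
\end{equation}

Two mechanisms produce this bound. Where number fluctuations are large, Eq.~(\ref{string}) suppresses coherence. Where they are small, the addition of one particle can be detected inside its own block, and this also limits coherence between blocks. The next lemma shows that one of the two always applies, however many pieces the local Fermi sea has.

Let $\Omega$ be a measurable subset of a fixed bounded interval, let $k(u-u')$ be the kernel of $1_\Omega(p)$, and put
\begin{equation}
v(r)=\|1_{(-\infty,0)}\,1_\Omega(p)\,1_{(0,r)}\|_2^2=\int_0^\infty\min(s,r)\,|k(s)|^2ds .
\end{equation}

\noindent{\bf Lemma 3.} {\it There is a constant $M$, independent of $\Omega$ and of $\ell\ge2$, such that $v(\ell)>M\ln\ell$ implies $v(r)\ge\delta^{-1}\ln r$ for all $r\ge\ell$.}

\medskip
\noindent{\it Proof.} By Plancherel's formula,
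\[
\Delta(q):=\int|k(s)|^2(1-\cos qs)\,ds=\frac{|\Omega\,\triangle\,(\Omega+q)|}{4\pi}.
\]
The triangle inequality for symmetric differences gives $\Delta(2q)\le2\Delta(q)$. For a centered Gaussian variable $Z$ of variance two, define
\[
a_n=2^n\,{\mathbb E}\,\Delta(2^{-n}Z)=2^n\int|k(s)|^2\big(1-e^{-s^2/4^n}\big)\,ds .
\]
Then $a_{n+1}\ge a_n$. Hence $A_m/(m+1)$ is nondecreasing, where $A_m=\sum_{n=0}^ma_n$.

The sum $\sum_{n=0}^m2^n(1-e^{-s^2/4^n})$ is at most $C\min(|s|,2^m)$. For $|s|\ge1$ it is at least $c\min(|s|,2^m)$. As $|k|\le C$, it follows that $c\,v(2^m)-C\le A_m\le C\,v(2^m)$. Moreover $v$ is nondecreasing and $v(2r)\le2v(r)$. Rounding $r$ and $\ell$ down to powers of two gives
\[
\frac{v(r)}{\ln r}\ge c\,\frac{v(\ell)}{\ln\ell}-C,\qquad r\ge\ell\ge2 .
\]
A sufficiently large $M$ proves the claim. \hfill$\square$

\medskip
The second mechanism needs a tail estimate. For a bounded real function $\varphi$ with compact support, put $Y=\sum_i\varphi(u_i)-\int\varphi\rho$ and
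\begin{equation}
{\cal D}_K[\varphi]=\iint|K(u,u')|^2\,\big[\cosh(\varphi(u)-\varphi(u'))-1\big]\,du\,du' .
\end{equation}

\noindent{\bf Lemma 4.} {\it In the state $\Psi$, $\langle e^{\pm Y}\rangle\le e^{{\cal D}_K[\varphi]}$.}

\medskip
\noindent{\it Proof.} Regard $A_\pm=Ke^{\pm\varphi}K$ as positive $N\times N$ matrices on the range of $K$. For a Slater determinant, $\langle e^{\pm\sum_i\varphi(u_i)}\rangle=\det A_\pm$. The eigenvalues of $A_+A_-$ are positive, so
\[
\langle e^Y\rangle\langle e^{-Y}\rangle=\det(A_+A_-)\le e^{\Tr A_+A_--N}=e^{{\cal D}_K[\varphi]} .
\]
Both factors on the left are at least one by Jensen's inequality. \hfill$\square$

\medskip
The logarithmic test function used below is borrowed from McBryan and Spencer~\cite{mcb}. Related uses of small density fluctuations are the exclusion of condensation by Pitaevskii and Stringari~\cite{pit} and the number rigidity of Ghosh and Peres~\cite{gho}. The passage to the trace norm rests on Eq.~(\ref{swap}).

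\medskip
\noindent{\it Proof of the Proposition.}

{\it Step 1: reduction to finitely many modes.} Put $\ell=\sqrt R$ and divide the blocks into unit cells $[y_j,y_j+1)$. Choose $x_0$ so that every $\nu_t$ vanishes for $|x|>x_0$. Keep a cell if it satisfies three conditions:
\begin{itemize}
\item it meets $[-x_0N,x_0N]$;
\item it is at distance at least $\ell$ from both ends of its block;
\item it contains a point $y$ with $e(y)\le1/L$.
\end{itemize}
Fix one such $y$ in each kept cell.

For $|y|>x_0N$ we have $P_y=0$ and $e(y)=\int_{y-3L}^{y+3L}\rho$. By Lemma 1, the mass outside $[-x_0N,x_0N]$ is at most $CN/L$. Again by Lemma 1, at most $CN/\ell$ further cells are discarded. By Eq.~(\ref{energy}) and the Cauchy-Schwarz inequality, their mass is at most $CN\ell^{-1/2}$.

Let $\Pi$ project on the lowest $d$ Neumann modes of every kept cell. It commutes with each $1_B$ and has rank at most $CNd$. The higher modes have Neumann eigenvalue at least $\pi^2d^2$, so they carry mass at most $CN/d^2$. Equation (\ref{gentle}) gives
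\begin{equation}
\|\gamma-\Pi\gamma\Pi\|_1\le CN(\ell^{-1/4}+d^{-1}).
\label{err1}
\end{equation}
The map $1-{\cal E}_R$ increases trace norms by at most a factor two. It remains to bound $(1-{\cal E}_R)(\Pi\gamma\Pi)$. We divide its rows into two classes, according to the function $v$ of the projection $P_y$ attached to their cell.

{\it Step 2: cells with $v(\ell)>M\ln\ell$.} Let $u$ lie in such a cell and $u'$ in another block. Then $r=\min(|u-u'|,L)\ge\ell$. If $u'>u$, Lemma 3 gives
\[
\Var(I)\ge\|1_{(-\infty,u)}K1_{(u,u+r)}\|_2^2\ge\tfrac12v(r)-e(y)\ge\tfrac12\ln\min(|u-u'|,N)-1 .
\]
The last step uses $r\ge\min(|u-u'|,N)^\delta$. The case $u'<u$ is symmetric. By Eq.~(\ref{string}),
\[
|\gamma(u,u')|^2\le C\rho(u)\rho(u')\,\big(|u-u'|^{-2}+N^{-2}\big).
\]
By Eq.~(\ref{energy}), the right side integrates over $|u-u'|\ge\ell$ to at most $CN/\ell$. An operator of rank $n$ satisfies $\|A\|_1\le\sqrt n\,\|A\|_2$. These rows therefore contribute at most
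\begin{equation}
CN(d/\ell)^{1/2}.
\label{err2}
\end{equation}

{\it Step 3: a particle-number test in cells with $v(\ell)\le M\ln\ell$.} For $0<\kappa\le1/2$, set $\varphi_j(u)=\varphi(u-y_j)$, where
\[
\varphi(u)=\kappa\ln_+\frac{\ell}{\max(1,|u|)} .
\]
The function $\varphi_j$ equals $\tau=\kappa\ln\ell$ on cell $j$ and vanishes outside the block of that cell. We have
\begin{equation}
\int\big[\cosh(\varphi(u+s)-\varphi(u))-1\big]\,du\le C\kappa^2\min(|s|,\ell).
\label{cosh}
\end{equation}
For the bound by $|s|$, use $|\varphi(u+s)-\varphi(u)|\le\kappa\big|\ln|1+s/u|\big|$ and $\cosh\kappa z-1\le4\kappa^2(\cosh(z/2)-1)$, and rescale $u$ by $s$. The resulting integral converges. For the bound by $\ell$, use $\cosh(a-b)-1\le(\cosh a-1)+(\cosh b-1)$ for $a,b\ge0$, together with $\varphi(u)\le\kappa\ln_+(\ell/|u|)$.

Equation (\ref{cosh}) gives ${\cal D}_{P_y}[\varphi_j]\le C\kappa^2v(\ell)$. The bracket in ${\cal D}_K[\varphi_j]$ is symmetric, is at most $\ell^\kappa\le L$, and vanishes unless one argument lies in $[y-3L,y+3L]$. Therefore
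\[
{\cal D}_K[\varphi_j]\le4{\cal D}_{P_y}[\varphi_j]+4L\,e(y)\le C\kappa^2M\ln\ell+4 .
\]
Fix $\kappa$ so small that $C\kappa^2M\le\kappa/4$. Let $Y_j$ be the centered statistic of $\varphi_j$. Regard it as a multiplication operator on the bosonic Fock space, with the same centering constant in every sector. Define $T_j^+=1(Y_j>\tau/2)$ and $T_j^-=1(Y_j\le-\tau/2)$. Lemma 4 and Markov's inequality give
\begin{equation}
\langle T_j^\pm\rangle\le C\ell^{-\kappa/4}.
\label{tail}
\end{equation}

{\it Step 4: coherence of these cells.} Let $b_i$ annihilate a retained mode in such a cell $j$, and let $b_{i'}$ annihilate a retained mode in another block. Then $b_{i'}^\dagger$ commutes with $b_i$ and with $T_j^\pm$. The operator $b_i^\dagger$ raises $Y_j$ by exactly $\tau$, so $(1-T_j^+)b_i^\dagger=b_i^\dagger T_j^-$. Insert $1=T_j^++(1-T_j^+)$ to the right of $b_i$, and in the second term move $b_{i'}^\dagger$ to the right. This gives
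\begin{equation}
\gamma_{ii'}=\langle\Psi,b_{i'}^\dagger b_i\Psi\rangle
=\langle b_{i'}\Psi,\,b_iT_j^+\Psi\rangle+\langle b_i^\dagger T_j^-\Psi,\,b_{i'}^\dagger\Psi\rangle .
\label{swap}
\end{equation}
Each term on the right now contains an improbable event.

Let $\hat n_j$ count the particles in cell $j$. Its variance is at most its mean, so $\sum_j\langle\hat n_j^2\rangle\le N+\int\rho^2\le CN$. By Eq.~(\ref{tail}) and the Cauchy-Schwarz inequality,
\[
\sum_i\big(\|b_iT_j^+\Psi\|^2+\|b_i^\dagger T_j^-\Psi\|^2\big)\le\sum_j\big\langle(d+\hat n_j)(T_j^++T_j^-)\big\rangle\le CNd\,\ell^{-\kappa/8}.
\]
Summing over all retained modes, we also have $\sum_{i'}(\|b_{i'}\Psi\|^2+\|b_{i'}^\dagger\Psi\|^2)\le CNd$.

A matrix of inner products $\langle\phi_i,\psi_{i'}\rangle$ is a product of two Hilbert-Schmidt operators. Its trace norm, and that of its transpose, is at most $(\sum\|\phi_i\|^2\sum\|\psi_{i'}\|^2)^{1/2}$. Use the right side of Eq.~(\ref{swap}) to define a matrix for all retained $i'$, and then delete its diagonal blocks. The result is exactly the set of rows under consideration. Its trace norm is at most
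\begin{equation}
CNd\,\ell^{-\kappa/16}.
\label{err3}
\end{equation}
Adding (\ref{err1}), (\ref{err2}) and (\ref{err3}) with $d=\lceil\ell^{\kappa/32}\rceil$ proves Eq.~(\ref{local}). \hfill$\square$

\subsection{One-body density matrix and momentum distribution}

We first prove the theorem along an arbitrary sequence $N\to\infty$ with $t_N\le N^{1/2-\epsilon}$ and $t_N\to t_*\in[0,\infty]$. Uniformity is deduced at the end of the next subsection.

Fix $R$. Let $K^x$ and $\gamma^x$ be the operators on $L^2(0,R)$ with kernels $K(Nx+u,Nx+u')$ and $\gamma(Nx+u,Nx+u')$. Let $k^x$ and $g^x$ have kernels $k_{t_*}(x,u-u')$ and $g_{t_*}(x,u-u')$. We claim that
\begin{equation}
\int\|\gamma^x-g^x\|_2^2\,dx\to0 .
\label{window}
\end{equation}

By Lemma 1, every subsequence has a further subsequence on which $e(Nx)\to0$ for almost every $x$. For such $x$, Lemma 2 gives $K^x\to k^x$ in Hilbert-Schmidt norm. It also gives $\Tr K^x=\|K1_{[Nx,Nx+R]}\|_2^2\to\Tr k^x$. For positive operators, weak convergence and convergence of the traces imply convergence in trace norm~\cite{sim}. The inequality $\|\sqrt A-\sqrt B\|_2^2\le\|A-B\|_1$~\cite{pow} then shows that the vectors $\xi_u=\sqrt{K^x}(\cdot,u)$ converge in $L^2(du)$.

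The $m$th term of Eq.~(\ref{lenard}) is a bounded multilinear function of these vectors and their conjugates. By Hadamard's inequality, its Hilbert-Schmidt norm is at most $2^m(\Tr K^x)^{m+1}/m!$. Hence $\|\gamma^x-g^x\|_2\to0$. Moreover $\|\gamma^x\|_2\le\Tr\gamma^x$. By Eq.~(\ref{energy}), both $\int(\Tr\gamma^x)^3dx$ and $\int x^2\Tr\gamma^x\,dx$ are bounded for fixed $R$. Vitali's convergence theorem proves (\ref{window}).

Since $\gamma^x\ge0$ for every $R$, the function $g_{t_*}(x,\cdot)$ is positive definite. Its Fej\'er mean
\[
w^R(x,p)=\int g_{t_*}(x,r)\,(1-|r|/R)_+\,e^{-ipr}dr
\]
is therefore nonnegative. It has integral one and belongs to $L^2$. Let $\gamma^R$ be the average of ${\cal E}_R\gamma$ over the offset of the blocks. It is positive, has trace $N$, and has kernel $\gamma(u,u')(1-|u-u'|/R)_+$.

Apply (\ref{window}) with window length $2R$, shift $x$ by $(u+u')/2N$, and use the continuity of translations in $L^2$. This shows that the Weyl symbol of $\gamma^R$ tends to $w^R$ in $L^2$. Thus $\|\gamma^R-\Gamma[w^R]\|_2=o(\sqrt N)$, and for each fixed $m$,
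\[
\|\Pi_m(\gamma^R-\Gamma[w^R])\Pi_m\|_1=o(N).
\]
Markov's inequality in each coherent state gives
\[
N^{-1}\Tr(1-\Pi_m)\Gamma[w^R]\le\int w^R\min\{1,(x^2+p^2+C)/m\}\,d\mu ,
\]
which tends to zero as $m\to\infty$. The same bound holds for $\gamma^R$ up to $o(1)$, because the two operators have equal traces. Equation (\ref{gentle}) now gives $\|\gamma^R-\Gamma[w^R]\|_1=o(N)$. Together with the Proposition,
\begin{equation}
\limsup_{N\to\infty}N^{-1}\|\gamma-\Gamma[w^R]\|_1\le CR^{-c}.
\label{fejer}
\end{equation}

Taking Husimi functions and using Eq.~(\ref{contr}), we obtain $\|w^R-w^{R'}\|_{L^1}\le C(R^{-c}+R'^{-c})$. So $w^R$ converges in $L^1$ to a probability density $w_{t_*}$, which satisfies Eq.~(\ref{wdef}). That equation determines it independently of the sequence. Letting $R\to\infty$ in (\ref{fejer}) yields
\begin{equation}
N^{-1}\|\gamma(t_N)-\Gamma[w_{t_*}]\|_1\to0 .
\label{seq}
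\end{equation}
Trace distance bounds the $L^1$ distance of momentum distributions. The momentum distribution of $\Gamma[w]/N$ is $\int G*w\,dx/2\pi$. Hence $n^{(N)}(\cdot,t_N)\to n_{t_*}$ in $L^1$.

\subsection{Information entropy}

Convergence in trace norm does not by itself fix the constant in the entropy, because a vanishing fraction of the atoms in highly occupied orbitals could change it. The power law in Eq.~(\ref{local}) excludes this possibility.

For $\eta>0$, the quantity $\Tr(A-\eta)_+$ is the supremum of $\Tr\Pi(A-\eta)$ over finite-rank projections. It is therefore 1-Lipschitz in trace norm. The Berezin-Lieb inequalities~\cite{ber} for the convex function $(z-\eta)_+$ read
\[
\int(G*G*w-\eta)_+\,d\mu\le N^{-1}\Tr(\Gamma[w]-\eta)_+\le\int(w-\eta)_+\,d\mu .
\]
With Eq.~(\ref{seq}) they determine the limiting distribution of the natural occupations:
\begin{equation}
N^{-1}\Tr(\gamma-\eta)_+\to\int(w_{t_*}-\eta)_+\,d\mu .
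\label{hist}
\end{equation}
The corresponding limit holds for $\min(z,\eta)=z-(z-\eta)_+$.

To control large occupations, put $m_B=\int_B\rho$. Then $\Tr(1_B\gamma1_B-\eta)_+\le m_B^2/\eta$, and $\sum_Bm_B^2\le R\int\rho^2\le CNR$. The Proposition gives
\[
N^{-1}\Tr(\gamma-\eta)_+\le C(R^{-c}+R/\eta).
\]
For $4^{1/\delta}\le\eta\le N$ choose $R=\lfloor\eta^\delta\rfloor$. The left side vanishes for $\eta>N$ and never exceeds one. Thus
\begin{equation}
N^{-1}\Tr(\gamma-\eta)_+\le C\eta^{-c},\qquad\eta\ge1 .
\label{large}
\end{equation}
To control small occupations, use $\Tr\min(\gamma,\eta)\le\eta\Tr\Pi_m+\Tr(1-\Pi_m)\gamma$ with $m=\eta^{-1/2}$. This gives
\begin{equation}
N^{-1}\Tr\min(\gamma,\eta)\le C\eta^{1/2},\qquad\eta\le1 .
\label{small}
\end{equation}
By Eq.~(\ref{hist}), $w_{t_*}$ inherits both bounds. Now $S-\ln N=-N^{-1}\Tr\gamma\ln\gamma$, and
\begin{equation}
z\ln z=z+\int_1^\infty(z-\eta)_+\frac{d\eta}{\eta}-\int_0^1\min(z,\eta)\frac{d\eta}{\eta}.
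\end{equation}
Equations (\ref{large}) and (\ref{small}) show that the integral defining $s_{t_*}$ converges absolutely. They also justify dominated convergence in $\eta$, which gives $S(t_N)-\ln N\to s_{t_*}$.

It remains to prove continuity and uniformity. Let finite times $t_k$ tend to $t_*$. By the results for a fixed time, we can choose increasing $N_k$ with $t_k\le N_k^{1/2-\epsilon}$ such that two approximations hold. The Husimi function of $\gamma(t_k)$ is within $1/k$ of $w_{t_k}$ in $L^1$, and $S(t_k)-\ln N_k$ is within $1/k$ of $s_{t_k}$. Applying the results to the sequence $(N_k,t_k)$ gives $w_{t_k}\to w_{t_*}$ and $s_{t_k}\to s_{t_*}$.

If one of (\ref{main1})--(\ref{main3}) were not uniform, it would fail along a sequence of times converging in the compact interval $[0,\infty]$. This contradicts the limits just proved. The proof of the theorem is complete. \hfill$\square$

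\subsection{Stationary state and loss of Bose-Fermi oscillation}

Statement a) follows from the theorem and continuity at $t=\infty$.

For b), put $\rho_m(x)=\int\nu_\infty^m\,dp/2\pi$ for $m=1,2$. For the kernel $k_\infty(x,\cdot)$ on an interval of length $|r|$, we have $\Tr Q=\rho_1|r|$ and $\Tr Q^2\le\rho_2|r|$. Equation (\ref{string}) gives
\begin{equation}
|g_\infty(x,r)|^2\le\rho_1^2\,e^{1-4(\rho_1-\rho_2)|r|}.
\label{exp}
\end{equation}
The function (\ref{gge}) is continuous, because $U-\omega_0^2x^2/2$ is a nonconstant polynomial. It is positive below $E_+=\max_Dh$ and vanishes above $E_+$. Choose $E_1<E_+$ with $\nu_\infty\le1/2$ on $[E_1,E_+]$. Where $U(x)\ge E_1$, we have $\rho_2\le\rho_1/2$. Where $U(x)<E_1$, the energies in $[E_1,E_+]$ alone give $\rho_1-\rho_2\ge c$. Since $\rho_1$ is bounded, $\rho_1-\rho_2\ge c\rho_1$ everywhere.

The decay rate in Eq.~(\ref{exp}) vanishes at the edges of the cloud, so we treat the edges separately. Directly from (\ref{exp}), $w_\infty\le\int|g_\infty|\,dr\le C$. Hence $n_\infty$ is bounded. For each $x$ with $\rho_1(x)>0$, the function $w_\infty(x,\cdot)$ is analytic, nonnegative and not identically zero. It therefore gives positive weight to $|p|>\sqrt{2E_+}$, and so does $n_\infty$. All the Fermi distributions vanish in that region. Their distance from $n_\infty$ is thus at least
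\[
2\int_{|p|>\sqrt{2E_+}}n_\infty(p)\,dp>0 .
\]
The analyticity in b) is meant in this local sense. It holds for the contribution to $n_\infty$ of any compact region inside the cloud, and no claim is made about the contribution of the two edges. By contrast, the $|r|^{-1/2}$ decay of the ground-state correlation~\cite{vai} makes the initial distribution $n_0$ unbounded at $p=0$. The stationary distribution has lost this peak and has not become fermionic.

For c), suppose the section at $x$ is $[p_0-p_F,p_0+p_F]$. The series (\ref{lenard}) is covariant under boosts and dilations, so $w_t(x,p)=w_{\rm L}((p-p_0)/p_F)$. Since $\int p_F\,dx=\pi$, Eq.~(\ref{plateau}) follows. The boundary of $D$ has positive curvature, so $\Phi_t(D)$ stays convex for a positive time. For the homogeneous ring, the numerical fit of Ref.~\cite{san} puts the corresponding constant near $-0.3$.

For d), the constants depend on $U$ alone. We first show that
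\begin{equation}
\int|g_\infty(x,r)|^2dr\le14\rho_2\qquad\text{whenever }\rho_2\le\rho_1/2 .
\label{purity}
\end{equation}
For $|r|\le r_0=1/(16\rho_2)$, we have $\|Q\|\le1/4$ and $\langle\xi_u,Q\xi_u\rangle\le\rho_2$. Insert $(1-2Q)^{-1}=1+2Q^{1/2}(1-2Q)^{-1}Q^{1/2}$ in Eq.~(\ref{adj}). This gives $|g_\infty|\le|k_\infty|+4\rho_2$, so this range contributes at most $6\rho_2$. By Eq.~(\ref{exp}), the range $|r|>r_0$ contributes at most $\rho_1e^{1-\rho_1/8\rho_2}\le8\rho_2$. This proves (\ref{purity}).

Now let $\zeta=\sqrt{2/\omega_0}$ be small. The ellipse $D$ lies in the strip $|x|\le\zeta$. An orbit with turning point $x_E$ spends at most a fraction $\zeta/x_E$ of its period there, because its speed decreases with $|x|$. Thus $\nu_\infty\le\zeta^{1/4}$ except on orbits with $x_E\le\zeta^{3/4}$, and
\[
\rho_2(x)\le\zeta^{1/4}\rho_1(x)+C\zeta^{3/4}\,1(|x|\le\zeta^{3/4}).
\]
Since $xU'/U\ge c$, we have $U(yx_E)\le y^cE$ for $0\le y\le1$, and hence $T(E)\sqrt E\le Cx_E$. The position density $2/(T|p|)$ of an orbit is therefore at least $c/x_E$ between its turning points. All occupied orbits have $E\le C\omega_0$, so $x_E\le C\zeta^{-1/2}$. Those with $x_E\le\zeta^{3/4}$ carry weight $O(\zeta^{3/2})$. It follows that $\rho_1\ge c\zeta^{1/2}$ for $|x|\le\zeta^{3/4}$, and so $\rho_2\le C\zeta^{1/4}\rho_1$ everywhere. Jensen's inequality, Plancherel's formula and Eq.~(\ref{purity}) finally give
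\begin{equation}
s_\infty\ge-\ln\int w_\infty^2\,d\mu\ge-\ln(C\zeta^{1/4})=\tfrac18\ln\omega_0-C_U .
\end{equation}

\section{Summary and conclusions}

The one-body density matrix, the momentum distribution and the information entropy of a TG gas have been determined at large $N$ after a quench to any single-well quartic or sextic trap. The main ingredient is a trace-norm bound on bosonic coherence that is uniform in the number of local Fermi seas. It turns classical dephasing into relaxation of the whole bosonic one-body matrix, although the fermionic matrix remains a projection.

The loss of Bose-Fermi oscillation reported for four atoms in Ref.~\cite{deb} is thereby proved at large $N$, and the state that replaces it is identified. The persistent oscillations of the density and the entropy seen there do not survive this limit. The difference $S-\ln N$ starts on a universal plateau and tends to a value fixed by the quench, which grows without bound with the initial compression.

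The results concern infinite repulsion and times up to $N^{1/2-\epsilon}$. Some restriction on time is unavoidable, because a finite trapped system is recurrent, but the exponent $1/2$ is not claimed to be optimal. Finite coupling and longer times remain open.

\end{document}
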